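\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bigO}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\Pwp}{\mathbb{P}^{\mathrm{WP}}_g}
\newcommand{\Ewp}{\mathbb{E}^{\mathrm{WP}}_g}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\injrad}{InjRad}

\title[Counting eigenvalues of random hyperbolic surfaces]
{A short proof of spectral convergence \\ for random hyperbolic surfaces of high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monk estimated the number of Laplace eigenvalues in an interval $[a,b]$ for a Weil--Petersson random surface of high genus $g$, uniformly in $a$ and $b$. We give a short proof of her theorems under the same geometric assumptions. The pre-trace formula is applied at each point with test functions adapted to the injectivity radius at that point, so that its geometric term is zero. The argument also reduces the remainder to $\mathcal{O}(\sqrt{b+1}/\log g)$ and sharpens the bound on small eigenvalues.
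\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $X=\Gamma\backslash\Hyp$ is a closed, connected, oriented hyperbolic surface of genus $g$. Its area measure $\mu_X$ has total mass $4\pi(g-1)$. We write $A=\bigO{B}$ when $|A|\le CB$ for a universal constant $C$.

\subsection{Eigenvalues of a hyperbolic surface}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of the Laplacian on $X$, and $(u_j)_{j\ge0}$ a corresponding orthonormal basis of eigenfunctions. We want to compare the number $\N_X(a,b)$ of indices $j$ such that $a\le\lambda_j\le b$ with the Plancherel measure of the hyperbolic plane,
\[
\dd\nu(\lambda)=\frac1{4\pi}\,\mathbf 1_{[1/4,\infty)}(\lambda)\,
\tanh\left(\pi\sqrt{\lambda-\tfrac14}\right)\dd\lambda .
\]
The following results give the context.
\begin{itemize}
\item Every surface satisfies $\N_X(0,\frac14)\le 2g-2$, by Otal and Rosas~\cite{OR}.
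\item For a fixed interval, $\N_X(a,b)/\mu_X(X)$ tends to $\nu([a,b])$ along uniformly discrete sequences that converge to $\Hyp$ in the sense of Benjamini--Schramm~\cite{ABB,LS}.
\item Monk~\cite{Monk} made this convergence quantitative, uniformly in the interval, for Weil--Petersson random surfaces. These are the theorems that we reprove.
\item For random covers, Kim and Tao~\cite{KT} obtained a remainder with a power saving in the degree. They use the polynomial method, which needs much finer information on the model than is used here.
\end{itemize}

\subsection{Geometry of random surfaces}

Let $\Pwp$ be the normalized Weil--Petersson volume on the moduli space $\mathcal M_g$, and $\Ewp$ the associated expectation. The injectivity radius at a point $z\in X$ with lift $\tilde z\in\Hyp$ is
\[
\rho(z)=\frac12\min_{\gamma\in\Gamma\setminus\{\mathrm{id}\}}\mathrm d_{\Hyp}(\tilde z,\gamma\tilde z),
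\]
and $\injrad(X)$ is the minimum of $\rho$. We define $\Ag$ as the set of all $X\in\mathcal M_g$ such that
\begin{equation}\label{eq:Ag}
\injrad(X)\ge g^{-\frac1{24}}(\log g)^{\frac9{16}}
\qquad\text{and}\qquad
\mu_X\left(\left\{\rho<\tfrac16\log g\right\}\right)\le g^{\frac23}.
\end{equation}
This set contains the one constructed in \cite[Corollary~3]{Monk}. Allowing a constant factor in front of $g^{2/3}$ would only change the implied constants below.

\begin{prop}[Geometric assumptions]\label{prop:geometry}
As $g\to\infty$, we have $1-\Pwp(\Ag)=\bigO{g^{-\frac1{12}}(\log g)^{\frac98}}$.
\end{prop}

This is due to Monk, following Mirzakhani~\cite{Mir13}. We include their argument for completeness. Everything else in the paper is deterministic.

\subsection{Spectrum of random surfaces}

\subsubsection*{Counting functions}
We prove the following two statements.

\begin{theo}\label{theo:upper}
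Let $g\ge3$, $X\in\Ag$ and $0\le a\le b$. Then
\begin{equation}\label{eq:upper}
\frac{\N_X(a,b)}{\mu_X(X)}=\bigO{b-a+\frac{\sqrt{b+1}}{\log g}}.
\end{equation}
If $b\le\frac14$, then moreover
\begin{equation}\label{eq:small}
\frac{\N_X(0,b)}{\mu_X(X)}=\bigO{\frac{g^{-\frac16\sqrt{\frac14-b}}}{(\log g)^3}}.
\end{equation}
\end{theo}

\begin{theo}\label{theo:equiv}
Let $g\ge3$, $X\in\Ag$ and $0\le a\le b$. Then
\[
\frac{\N_X(a,b)}{\mu_X(X)}=\nu([a,b])+R(X,a,b),
\qquad R(X,a,b)=\bigO{\frac{\sqrt{b+1}}{\log g}}.
\]
\end{theo}

These contain Theorems~4 and~5 of~\cite{Monk}. Indeed, with $E=\sqrt{(b+1)/\log g}$, the bounds proved there are $\bigO{b-a+E}$ in~\eqref{eq:upper}, $\mathcal O\big(g^{-2^{-15}(1/4-b)^2}(\log g)^{-3/4}\big)$ in~\eqref{eq:small}, and
\[
-CE\le R(X,a,b)\le CE\,\sqrt{\log\left(2+(b-a)/E\right)} .
\]
They follow from ours because $\log g\ge1$, and $\frac16\sqrt x\ge2^{-15}x^2$ for $0\le x\le\frac14$.

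\subsubsection*{Eigenvalue multiplicity}
Taking $a=b$ in Theorem~\ref{theo:upper} bounds the multiplicity $m_X(\lambda)$ of any eigenvalue $\lambda$.

\begin{coro}
For $g\ge3$ and $X\in\Ag$, we have $m_X(\lambda)=\bigO{g\sqrt{\lambda+1}/\log g}$. If $\lambda\le\frac14-\varepsilon$ with $\varepsilon\ge0$, then $m_X(\lambda)=\mathcal O\big(g^{1-\sqrt\varepsilon/6}(\log g)^{-3}\big)$.
\end{coro}

For fixed $\lambda$, savings of order $1/\log g$ and $g^{-c\sqrt\varepsilon}$ in the multiplicity were obtained in~\cite{GLST} from bounds on eigenfunctions.

\subsubsection*{The method and its sources}
The proof in~\cite{Monk} uses Gaussian smoothings, whose kernels do not have compact support. Most of the work goes into bounding these kernels and summing them over $\Gamma$. This is done in two spectral ranges, with a different test function in each. The argument also uses the Otal--Rosas theorem, and a further step leads from the upper bound to the asymptotic formula.

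Two choices remove all of these steps. First, we take the trace last. The test functions may then depend on the point $z$, and we choose them so that no element $\gamma\neq\mathrm{id}$ contributes, even in the thin part of $X$. Second, we approximate the indicator function in the variable $\sqrt\lambda$, which is real on the whole spectrum, instead of $\sqrt{\lambda-1/4}$. One pair of functions then serves for all $b\ge0$.

The tools are classical. The Tauberian argument, including the majorant $\psi$ below, is Safarov's~\cite{Saf}. He applied it to the spectral function of a Euclidean domain, with the distance to the boundary in the role of $\rho$, and integrated the result to count eigenvalues. Explicit local Weyl laws for manifolds that are hyperbolic near a point are due to Mroz and Strohmaier~\cite{MS}. This is the closest earlier work to Proposition~\ref{prop:local}, for which we claim no novelty. The positivity argument for small eigenvalues is in the tradition of DeGeorge--Wallach~\cite{DW} and Sarnak--Xue~\cite{SX}, and Geisinger~\cite{Gei} studied random regular graphs in a similar pointwise way. Our contribution is to observe that these pointwise methods give all the counting estimates of~\cite{Monk} at once, in a stronger form.

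We prove the pointwise estimates in full. The only results quoted in the spectral part are the pre-trace formula and the Paley--Wiener theorem.

\subsection*{Organization of the paper}
Section~\ref{sec:bs} contains the proof of Proposition~\ref{prop:geometry}. Section~\ref{sec:proof}, which can be read independently, contains the proof of Theorems~\ref{theo:upper} and~\ref{theo:equiv}.

\section{Benjamini--Schramm convergence of random surfaces}\label{sec:bs}

Let $n_X(x)$ count the simple closed geodesics of length at most $x$ on $X$. Let $V_{g,n}(\ell_1,\dots,\ell_n)$ be the Weil--Petersson volume of the moduli space of surfaces of genus $g$ with $n$ geodesic boundary components of the given lengths. Set $V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$. For $g\ge3$, Mirzakhani's integration formula~\cite{Mir07} gives
\[
\Ewp[n_X(x)]=\mathcal O\Bigg(\frac1{V_g}\int_0^x\Big(V_{g-1,2}(\ell,\ell)+\sum_{1\le i\le g/2}V_{i,1}(\ell)V_{g-i,1}(\ell)\Big)\,\ell\dd\ell\Bigg).
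\]
Her volume estimates \cite[Section~3]{Mir13} state that
\[
V_{g,n}(\ell_1,\dots,\ell_n)\le e^{\frac12\sum_i\ell_i}\,V_{g,n},\qquad
V_{g-1,2}=\bigO{V_g},\qquad
\sum_{1\le i\le g/2}V_{i,1}V_{g-i,1}=\bigO{V_g/g}.
\]
Hence, for all $x>0$,
\begin{equation}\label{eq:mirz}
\Ewp[n_X(x)]=\bigO{x^2e^x}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
Let $L>0$, and let $z$ satisfy $\rho(z)<L$. A shortest geodesic loop at $z$ has length $2\rho(z)$. It is simple, since its halves are two distinct radii of the embedded open ball $B(z,\rho(z))$, joined at a point outside that ball. So it is freely homotopic to a simple closed geodesic $c$ of length $\ell\le2\rho(z)$; see \cite[Theorem~1.6.6]{Bus}.

Lift the loop to the hyperbolic cylinder with core $c$ that covers $X$, and let $d$ be the distance from its base point to the core. The displacement formula for a hyperbolic isometry reads $\sinh\rho(z)=\cosh d\,\sinh(\ell/2)$. Thus $z$ lies in the image of the collar of half-width $d_0$ around the core, where $\cosh d_0=\sinh L/\sinh(\ell/2)$. This collar has area $2\ell\sinh d_0\le4\sinh L\le2e^L$. Therefore
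\[
\mu_X(\{\rho<L\})\le2e^L\,n_X(2L).
\]

Now put $r=g^{-1/24}(\log g)^{9/16}$ and $L=\frac16\log g$. By the above, if the first condition in~\eqref{eq:Ag} fails, then $n_X(2r)\ge1$. If the second fails, then $n_X(2L)\ge\frac12g^{1/2}$. By~\eqref{eq:mirz} and Markov's inequality, these events have probabilities $\bigO{r^2}$ and $\bigO{g^{-1/6}(\log g)^2}=\bigO{r^2}$ respectively.
\end{proof}

\section{Proof of Theorems~\ref{theo:upper} and~\ref{theo:equiv}}\label{sec:proof}

\subsection{Trace formula, test functions and sketch of the proof}

\subsubsection*{The pre-trace formula}
For $T>0$, let $\PW_T$ be the space of functions
\[
h(r)=\int_\R w(u)e^{iru}\dd u
\]
with $w$ smooth, even and supported in $[-T,T]$. Equivalently, $h$ is an even Schwartz function whose Fourier transform is supported in $[-T,T]$. By the Paley--Wiener theorem \cite[Theorem~7.3.1]{Hor}, $\PW_T$ is exactly the space of even entire functions such that
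\begin{equation}\label{eq:pw}
\sup_{r\in\mathbb C}\;(1+|r|)^n\,e^{-T|\operatorname{Im}r|}\,|h(r)|<\infty\qquad\text{for every }n\ge0 .
\end{equation}

\begin{theo}[Selberg \cite{Sel}; see {\cite[Chapter~9]{Bus}}]\label{theo:selberg}
Write $\lambda_j=\frac14+r_j^2$, with $r_j\in[0,\infty)\cup i(0,\frac12]$. For $h\in\PW_T$ and $z\in X$,
\[
\sum_{j\ge0}h(r_j)|u_j(z)|^2=\frac1{2\pi}\int_0^\infty h(r)\,r\tanh(\pi r)\dd r
+\sum_{\gamma\in\Gamma\setminus\{\mathrm{id}\}}K\big(\mathrm d_{\Hyp}(\tilde z,\gamma\tilde z)\big),
\]
where all terms converge absolutely and
\[
K(d)=-\frac1{\sqrt2\,\pi}\int_d^\infty\frac{w'(u)}{\sqrt{\cosh u-\cosh d}}\dd u .
\]
\end{theo}

\subsubsection*{The test functions}
Fix a smooth even function $\eta$, positive on $(-\frac12,\frac12)$ and zero elsewhere, and set
\[
\varphi(x)=\Big(\int_\R\eta(u)e^{ixu}\dd u\Big)^2=\int_\R(\eta*\eta)(u)e^{ixu}\dd u,
\qquad
\psi(x)=\int_x^\infty y\,\varphi(y)\dd y .
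\]
Then $\varphi$ belongs to $\PW_1$ and is nonnegative on $\R$. We scale $\eta$ so that $\int_\R\varphi=1$.

Since $y\varphi(y)$ is an odd Schwartz function, $\psi$ is an even Schwartz function. The Fourier transform of $\psi'=-x\varphi$ vanishes outside $[-1,1]$, so $\psi\in\PW_1$. Also, $\psi$ is positive and decreases with $|x|$, because $\varphi$ has isolated zeros. With $A=\max(1,1/\psi(1))$, we get
\begin{equation}\label{eq:tail}
\tau(x):=\int_{|x|}^\infty\varphi(y)\dd y\le A\,\psi(x)\qquad(x\in\R).
\end{equation}
Indeed, $\tau(x)\le\psi(x)$ if $|x|\ge1$, and $\tau(x)\le1\le\psi(x)/\psi(1)$ otherwise.

\subsubsection*{Sketch of the proof}
We study the local counting function
\[
\N_z(b)=\sum_{\lambda_j\le b}|u_j(z)|^2,
\qquad\text{which satisfies}\qquad
\int_X\N_z(b)\dd\mu_X(z)=\N_X(0,b).
\]
There are three steps.
\begin{itemize}
\item The geometric term at $z$ vanishes for test functions in $\PW_{2\rho(z)}$ (Section~\ref{sec:geom}).
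\item Such functions suffice to estimate $\N_z(b)$ in terms of $\rho(z)$ (Section~\ref{sec:local}).
\item We integrate over $z$, using~\eqref{eq:Ag} (Section~\ref{sec:end}).
\end{itemize}

\subsection{The geometric term}\label{sec:geom}

\begin{lemm}\label{lemm:exact}
Let $z\in X$, $T=2\rho(z)$ and $h\in\PW_T$. Then
\begin{align}
\sum_{j\ge0}h(r_j)|u_j(z)|^2&=\frac1{2\pi}\int_0^\infty h(r)\,r\tanh(\pi r)\dd r,\label{eq:exact-r}\\
\sum_{j\ge0}h\big(\sqrt{\lambda_j}\big)|u_j(z)|^2&=\int h\big(\sqrt\lambda\big)\dd\nu(\lambda).\label{eq:exact-s}
\end{align}
\end{lemm}

\begin{proof}
In Theorem~\ref{theo:selberg}, $K$ vanishes on $[T,\infty)$, and every $\gamma\ne\mathrm{id}$ moves $\tilde z$ by at least $T$. This gives~\eqref{eq:exact-r}.

Since $h$ is even and entire, so is $H(r)=h\big(\sqrt{r^2+1/4}\big)$. If $s^2=r^2+\frac14$, then $|s-r|\,|s+r|=\frac14$, so we can choose the sign of $s$ to have $|s-r|\le\frac12$. Hence $H$ inherits~\eqref{eq:pw} from $h$, and $H\in\PW_T$. Equation~\eqref{eq:exact-r} for $H$, with the substitution $\lambda=\frac14+r^2$, is~\eqref{eq:exact-s}.
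\end{proof}

\subsection{The local counting function}\label{sec:local}

The next two estimates hold at every point of every closed hyperbolic surface.

\begin{prop}\label{prop:local}
For all $b\ge0$,
\[
\N_z(b)=\nu([0,b])+\bigO{\frac{\sqrt b}{\rho(z)}+\frac1{\rho(z)^2}}.
\]
\end{prop}

\begin{proof}
Let $T=2\rho(z)$ and $\beta=\sqrt b$, and define
\[
f(s)=\int_{T(s-\beta)}^{T(s+\beta)}\varphi(y)\dd y,
\qquad
k(s)=A\,\psi\big(T(s-\beta)\big)+A\,\psi\big(T(s+\beta)\big).
\]
The function $f$ is the convolution of $\mathbf 1_{[-\beta,\beta]}$ with $T\varphi(T\,\cdot)$, and $k$ is an even sum of translates of $A\psi(T\,\cdot)$. Both therefore belong to $\PW_T$.

If $0\le s\le\beta$, then $1-f(s)=\tau(T(s-\beta))+\tau(T(s+\beta))$. If $s>\beta$, then $0\le f(s)\le\tau(T(s-\beta))$. By~\eqref{eq:tail},
\[
f-k\le\mathbf 1_{[0,\beta]}\le f+k\qquad\text{on }[0,\infty).
\]
Applying~\eqref{eq:exact-s} to $f\pm k$, we see that $\N_z(b)$ lies between the two numbers $\int(f\pm k)(\sqrt\lambda)\dd\nu(\lambda)$. So does $\nu([0,b])$. Since $\dd\nu\le\dd\lambda/4\pi$, it follows that
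\begin{align*}
\big|\N_z(b)-\nu([0,b])\big|
&\le2\int k\big(\sqrt\lambda\big)\dd\nu(\lambda)
\le\frac1\pi\int_0^\infty k(s)\,s\dd s\\
&=\frac A\pi\int_\R\psi\big(T(s-\beta)\big)\,|s|\dd s
\le\frac A\pi\int_\R\psi(y)\Big(\frac\beta T+\frac{|y|}{T^2}\Big)\dd y .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:localsmall}
If $0\le b\le\frac14$ and $\delta=\sqrt{\frac14-b}$, then $\N_z(b)=\bigO{\rho(z)^{-3}e^{-\delta\rho(z)}}$.
\end{prop}

\begin{proof}
The function $\eta*\eta$ is even and nonnegative. Hence, for $y\ge0$,
\[
\varphi(iy)=\int_\R(\eta*\eta)(u)e^{uy}\dd u\ge\kappa\,e^{y/2},
\qquad\text{where }\kappa=\int_{1/2}^1\eta*\eta>0 .
\]
Take $T=2\rho(z)$ and $h(r)=\varphi(Tr)$ in~\eqref{eq:exact-r}. Every $h(r_j)$ is nonnegative, and $h(r_j)\ge\kappa e^{\delta\rho(z)}$ when $\lambda_j\le b$. Using $\tanh(\pi r)\le\pi r$, we obtain
\[
\kappa\,e^{\delta\rho(z)}\,\N_z(b)\le\frac12\int_0^\infty\varphi(Tr)\,r^2\dd r=\bigO{T^{-3}}.\qedhere
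\]
\end{proof}

\subsection{Integration over the surface}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{theo:upper} and~\ref{theo:equiv}]
Let $g\ge3$ and $X\in\Ag$. By~\eqref{eq:Ag}, $\rho\ge g^{-1/24}$ everywhere, and $\rho\ge\frac16\log g$ outside a set of relative area at most $g^{-1/3}$. So any non-increasing function $\Theta:(0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{eq:average}
\frac1{\mu_X(X)}\int_X\Theta(\rho)\dd\mu_X\le\Theta\left(\tfrac16\log g\right)+g^{-\frac13}\,\Theta\big(g^{-\frac1{24}}\big).
\end{equation}

Integrating Proposition~\ref{prop:local}, with $\Theta(x)=\sqrt b\,x^{-1}+x^{-2}$, gives
\[
\frac{\N_X(0,b)}{\mu_X(X)}-\nu([0,b])
=\bigO{\frac{\sqrt b}{\log g}+\frac1{(\log g)^2}+\sqrt b\,g^{-\frac7{24}}+g^{-\frac14}}
=\bigO{\frac{\sqrt{b+1}}{\log g}}.
\]
This is Theorem~\ref{theo:equiv} for $a=0$. For $a>0$, subtract the same estimate on $[0,a']$ and let $a'$ increase to $a$. The bound~\eqref{eq:upper} follows, because $\nu([a,b])\le(b-a)/4\pi$.

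Finally, let $b\le\frac14$. Integrating Proposition~\ref{prop:localsmall}, with $\Theta(x)=x^{-3}e^{-\delta x}$ in~\eqref{eq:average}, gives
\[
\frac{\N_X(0,b)}{\mu_X(X)}=\bigO{\frac{g^{-\delta/6}}{(\log g)^3}+g^{-\frac5{24}}}.
\]
As $\delta\le\frac12$, we have $g^{-5/24}\le g^{-\delta/6}g^{-1/8}$. The first term therefore absorbs the second, which proves~\eqref{eq:small}.
\end{proof}

\end{document}
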